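\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{prob}{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand*{\ep}{\varepsilon}
\newcommand*{\np}{\textsc{np}}
\newcommand*{\rip}{\textsc{rip}}
\newcommand*{\lrip}{\textsc{lrip}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title[Certifying the lower restricted isometry bound]{Certifying the lower restricted isometry bound is hard for every gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matrix with unit-norm columns is suitable for compressed sensing as soon as it satisfies the lower of the two inequalities in the Restricted Isometry Property. We show that this condition is \np-hard to certify, however much constant slack is allowed. For all $\delta>0$ and $\lambda\ge1$, it is \np-hard to distinguish a matrix that retains a $1-\delta$ fraction of the squared norm of every $k$-sparse vector from one that retains less than a $\delta$ fraction for some $(k/\lambda)$-sparse vector. Such gaps were previously obtained from the small-set expansion hypothesis. The same reduction gives the first \np-hardness of approximating the Euclidean distortion of a subspace of $\ell_1^p$ within a constant factor, and does so for every constant. It also shows that the largest sparsity recoverable by basis pursuit is \np-hard to approximate within $p^{1-\gamma}$, for every $\gamma>0$. All reductions are deterministic.
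\end{abstract}

\section{Introduction}
Compressed sensing~\cite{CanTao05,Don06} recovers a sparse vector from a few linear measurements, provided that the measurement matrix is well chosen. The standard way of making this requirement precise is the restricted isometry property~\cite{Can08}. Write $\|\cdot\|$ for the $\ell_2$ norm, and call a vector \emph{$k$-sparse} if it has at most $k$ nonzero entries, where $k$ need not be an integer. A matrix $X\in\RR^{n\times p}$ belongs to $\rip(k,\delta)$ if
\begin{equation}\label{eq:rip}
(1-\delta)\|u\|^2\le\|Xu\|^2\le(1+\delta)\|u\|^2\qquad\text{for all $k$-sparse $u$}\,.
\end{equation}
Random matrices satisfy~\eqref{eq:rip} with high probability~\cite{BarDav08}, and one would like to be able to check that a given sample does.

The two inequalities in~\eqref{eq:rip} are not equally important. Once the columns of $X$ are normalized, the upper one can be dropped. The lower one alone implies exact recovery by $\ell_1$ minimization, and the restricted eigenvalue condition for the Lasso, at a constant fraction of the sparsity level $k$~\cite{LecMen17,Oli16}.

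\begin{defin}
A matrix $X\in\RR^{n\times p}$ with unit-norm columns has the \emph{$(k,\delta)$-lower restricted isometry property}, written $X\in\lrip(k,\delta)$, if $\|Xu\|^2\ge(1-\delta)\|u\|^2$ for all $k$-sparse $u$.
\end{defin}

Weed~\cite{Wee18} proved that for each $\delta$ there are $\lambda_1,\lambda_2>1$ for which it is \np-hard to distinguish $X\in\rip(k,\delta)$ from $X\notin\rip(k/\lambda_1,\lambda_2\delta)$, the inequality at stake being the lower one. His constants are barely larger than~$1$, and he asked whether they can be made large. The question matters, since a test that lost a factor of $2$ in each parameter would be adequate for most purposes. We study the strongest constant-gap form of this question for the lower inequality.

\begin{prob}\label{prob:gap}
Fix $\delta\in(0,1/2)$ and $\lambda\ge1$. Given a rational matrix $X$ with unit-norm columns and an integer $k$, distinguish $X\in\lrip(k,\delta)$ from $X\notin\lrip(k/\lambda,1-\delta)$.
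\end{prob}

In the second case, $X$ almost annihilates a vector that is much sparser than the ones it was meant to preserve.

One might hope to do better by testing a condition that is necessary for recovery as well as sufficient. \emph{Basis pursuit} with a matrix $H\in\RR^{n\times p}$ decodes $Hx$ to a vector $\hat x$ of least $\ell_1$ norm satisfying $H\hat x=Hx$. Its performance is governed by two quantities, the \emph{distortion} and the \emph{nullspace constant} of the kernel:
\[
\Delta(H)=\max_{0\ne y\in\ker H}\frac{\sqrt p\,\|y\|}{\|y\|_1}\,,\qquad
\alpha_k(H)=\max_{0\ne y\in\ker H}\ \max_{|T|\le k}\frac{\|y_T\|_1}{\|y\|_1}\,.
\]
Both are taken to be $0$ if the kernel is trivial. Basis pursuit recovers every $k$-sparse vector if and only if $\alpha_k(H)<1/2$~\cite[Theorem~4.5]{FouRau13}. The stable guarantee
\begin{equation}\label{eq:l2l1}
\|\hat x-x\|\le k^{-1/2}\min_{x'\ k\text{-sparse}}\|x-x'\|_1\qquad\text{for all $x$}
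\end{equation}
holds whenever $k\le p/(16\Delta(H)^2)$, and up to constants this condition is also necessary~\cite{KasTem07}. This leads to two further problems.

\begin{prob}\label{prob:distortion}
Given $H$, compute $\Delta(H)$.
\end{prob}
\begin{prob}\label{prob:bp}
Given $H$, find the largest $k$ such that basis pursuit recovers every $k$-sparse vector.
\end{prob}

We prove that Problem~\ref{prob:gap} is \np-hard for all $\delta$ and $\lambda$, and that Problems~\ref{prob:distortion} and~\ref{prob:bp} are \np-hard to approximate. Our matrices are not claimed to satisfy the upper inequality in~\eqref{eq:rip}, so the two-sided form of Weed's question is not settled here.

\subsection{Gap hardness}
Our starting point is label cover.

\begin{defin}
A \emph{label cover} instance $\phi$ consists of a biregular bipartite multigraph $(U,W,E)$, a finite alphabet $\Sigma$, and a map $\pi_e:\Sigma\to\Sigma$ for each edge $e$. A labeling of $U\cup W$ by elements of $\Sigma$ \emph{satisfies} the edge $e=(u,w)$ if $\pi_e$ sends the label of $u$ to the label of $w$. The largest fraction of edges that a labeling can satisfy is denoted by $\val(\phi)$.
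\end{defin}

The next statement follows from the \textsc{pcp} Theorem~\cite{AroLunMot98,AroSaf98} and parallel repetition~\cite{Raz98}. For the regularity of the graph, see~\cite{Fei98}.

\begin{prop}\label{prop:lc}
For every $\sigma>0$ there is an alphabet $\Sigma$ over which it is \np-hard to distinguish $\val(\phi)=1$ from $\val(\phi)\le\sigma$.
\end{prop}

Most of our work goes into turning this into a gap between an $\ell_2$ norm and an $\ell_1$ norm.

\begin{prop}\label{prop:core}
For every $\ep\in(0,1)$, given rational matrices $A$ and $B$ with the same number of columns and an integer $s\ge1$, it is \np-hard to distinguish between the following cases.
\begin{enumerate}
\item[(Y)] There is a vector $v$ such that $\|Bv\|_1\le1$ and $Av$ is a $0$-$1$ vector with exactly $s$ ones.
\item[(N)] Every vector $v$ satisfies $\|Av\|\le\ep\sqrt s\,\|Bv\|_1$.
\end{enumerate}
\end{prop}

\subsection{Main results}
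\begin{theorem}\label{thm:main}
Problem~\ref{prob:gap} is \np-hard for all $\delta\in(0,1/2)$ and $\lambda\ge1$. For any constant $c\ge 1$, it remains so if $p\ge n^c$ and the first case is strengthened to
\begin{equation}\label{eq:re}
\|Xu\|^2\ge\Big(1-\frac\delta2\Big)\|u\|^2-\frac{\delta}{2k}\|u\|_1^2\qquad\text{for all }u\in\RR^p\,.
\end{equation}
\end{theorem}

Inequality~\eqref{eq:re} gives $\|Xu\|^2\ge(1-\delta)\|u\|^2$ whenever $\|u\|_1^2\le k\|u\|^2$. This covers the $k$-sparse vectors. It also covers the cones $\|u_{T^c}\|_1\le3\|u_T\|_1$ with $|T|\le k/16$, so the same gap holds for the restricted eigenvalue constant.

Theorem~\ref{thm:main} is deduced from a statement about kernels.

\begin{theorem}\label{thm:kernel}
For every $\eta\in(0,1)$, given a rational orthogonal projection $H$ and an integer $s\ge1$, it is \np-hard to distinguish between the following cases.
\begin{enumerate}
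\item[(a)] Every $y\in\ker H$ satisfies $\|y\|\le\eta\|y\|_1/\sqrt s$.
\item[(b)] The kernel of $H$ contains a vector $y'+y''$, where $y'$ and $y''$ have disjoint supports, $y'$ is a $0$-$1$ vector with $s$ ones, $\|y''\|_1\le\eta s$, and $\|y''\|_\infty\le1$.
\end{enumerate}
\end{theorem}

In case (a), basis pursuit has the guarantee~\eqref{eq:l2l1} for all $k\le s/(16\eta^2)$. In case (b) it fails on the $s$-sparse vector $y'$, because $-y''$ has the same measurements and a smaller $\ell_1$ norm. For exact recovery, the gap in sparsity can be made nearly as large as the dimension.

\begin{theorem}\label{thm:nsp}
For all $\eta,\gamma\in(0,1/2)$, given a rational matrix $H$ with $p$ columns, it is \np-hard to distinguish $\alpha_{p^{1-\gamma}}(H)\le\eta$ from $\alpha_{p^\gamma}(H)\ge1-\eta$.
\end{theorem}

These theorems have the following consequences for approximation.

\begin{cor}\label{cor:constant}
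Each of the following is \np-hard to approximate within any constant factor:
\begin{enumerate}
\item for fixed $\delta\in(0,1)$, the largest $k\le p$ such that $X\in\lrip(k,\delta)$;
\item for given $k$, the smallest $\delta$ such that $X\in\lrip(k,\delta)$;
\item the distortion $\Delta(H)$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} with a large $\lambda$ and a small $\delta'$. If $\delta'<\min\{\delta,1-\delta\}$, the first quantity is at least $k$ in one case and less than $k/\lambda$ in the other. (The reduction has $k\le p$.) The second quantity is at most $\delta'$ in one case and greater than $1-\delta'$ in the other. In Theorem~\ref{thm:kernel}, $\Delta(H)\le\eta\sqrt{p/s}$ in case (a), and $\Delta(H)\ge\frac12\sqrt{p/s}$ in case (b).
\end{proof}

\begin{cor}
For every $\gamma>0$, Problem~\ref{prob:bp} is \np-hard to approximate within a factor $p^{1-\gamma}$.
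\end{cor}
\begin{proof}
In the two cases of Theorem~\ref{thm:nsp}, the answer is at least $\lfloor p^{1-\gamma}\rfloor$ and less than $p^\gamma$, respectively. Since $\gamma$ is arbitrary, the claim follows.
\end{proof}

Section~\ref{sec:growing} extends Theorem~\ref{thm:main} and the hardness of Problem~\ref{prob:distortion} to almost polynomial gaps, assuming that \np\ has no deterministic quasi-polynomial time algorithms.

\subsection{Proof strategy}
Encode a labeling by giving each vertex a standard basis vector of $\RR^\Sigma$. The constraints of $\phi$ then become linear equations, as in~\cite{AroBabSte97}. If $\val(\phi)$ is small, a real solution of these equations must spread its weight over many labels at most vertices, and its $\ell_2$ norm at those vertices is small compared with its $\ell_1$ norm. The difficulty is that a solution may put all its weight on a few vertices, on which $\phi$ happens to be satisfiable. Such a solution is sparser than the intended one. We need an $\ell_1$ penalty that is large on these localized vectors and bounded on evenly spread ones.

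Following Bhattiprolu~\cite{Bha26}, we detect localization by measuring the Euclidean norm of the vector on random samples of vertices, of every size. There are logarithmically many sizes to try, and a given vector may stand out at only one of them. Averaging the tests therefore dilutes the penalty by a logarithmic factor. We take their maximum instead.

An $\ell_1$ norm cannot express a maximum, but auxiliary variables make this possible. The maximum of $J$ absolute values is the least $\ell_1$ norm of a representation by the $2^J$ sign vectors, and this has polynomial size when $J$ is logarithmic. However, we must take the maximum of $J$ \emph{Euclidean norms}. Replacing each norm by a random linear form loses a factor $\sqrt{\log J}$, the size of the largest of $J$ Gaussian variables, and this loss would wipe out a constant gap.

Lemma~\ref{lem:max} removes the loss. We first project each vector to about $\sqrt J$ dimensions. There we encode it by a vector that can always be chosen uniformly bounded, yet can never have small $\ell_1$ norm. The encoding is built from a restricted isometry small enough to be found by exhaustive search.

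This proves Proposition~\ref{prop:core}. The theorems follow by repeating coordinates. In particular, repetition lets a matrix with unit-norm columns enforce linear constraints with an arbitrarily large penalty.

\subsection{Prior work}
Exact computation of restricted isometry constants is \np-hard~\cite{BanDob13,TilPfe14}. The same holds for nullspace constants~\cite{TilPfe14} and restricted eigenvalues~\cite{DobFan16}. Koiran and Zouzias~\cite{KoiZou14} obtained gaps from assumptions about hidden cliques and dense subgraphs. Natarajan and Wu~\cite{NatWu14} showed that the small-set expansion hypothesis gives arbitrarily large constant gaps in both parameters, for the two-sided property. Weed~\cite{Wee18} gave the first constant gaps under $\textsc{p}\ne\np$. Theorem~\ref{thm:main} reaches the gaps of~\cite{NatWu14} under the assumption of~\cite{Wee18}, for the lower inequality. Average-case hardness is studied in~\cite{WanBerPla16,DinKun21}.

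The closest work is that of Bhattiprolu~\cite{Bha26}. He proved that $\Delta(H)$ cannot be approximated within $2^{(\log p)^{1-\gamma}}$ unless \np\ has randomized quasi-polynomial time algorithms. His basic reduction has an inverse polylogarithmic gap, which is then amplified at quasi-polynomial cost. It therefore does not give \np-hardness for any constant factor, and he records $1+p^{-\Omega(1)}$ as the best factor previously known to be \np-hard. Sampling at all scales is his idea. What we add is a way to combine the scales with no loss, and the passage from distortion to the lower restricted isometry property.

For exactly sparse vectors in a real subspace, hardness within every constant was proved under randomized reductions in~\cite{BhaGur24}. The soundness there is a lower bound on the size of the support, which does not by itself give a useful bound on norms.

The encoding in Lemma~\ref{lem:gadget} combines Kashin's Euclidean sections~\cite{Kas77} with their dual form, the bounded representations of~\cite{LyuVer10}. The same combination underlies Krivine's derivation of Grothendieck's inequality from Kashin's theorem; see~\cite{Pis12}. Amplification by tensor products, used in Section~\ref{sec:growing}, is standard for problems of this kind~\cite{BhaGho23}.

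\section{Proof of main theorem}

\subsection{Proof overview}
Sections~\ref{sec:programs}--\ref{sec:core} prove Proposition~\ref{prop:core}. Section~\ref{sec:kernels} deduces Theorems~\ref{thm:kernel} and~\ref{thm:nsp}, and Sections~\ref{sec:X} and~\ref{sec:shape} deduce Theorem~\ref{thm:main}.

We use a standard source of limited independence. If $q$ is a power of $2$, the values of a uniformly random polynomial of degree less than $r$ over $\FF_q$ are uniform and $r$-wise independent. Keeping some of the bits of each value gives $r$-wise independent signs, or $r$-wise independent uniform elements of a set whose size is a power of $2$. For constant $r$, the sample space has polynomial size. The expectations that enter our constructions are explicit averages over such spaces.

\subsection{A maximum of Euclidean norms}\label{sec:programs}
\begin{defin}
An \emph{$\ell_1$-program} on $\RR^d$ is a function of the form
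\[
f(z)=\min\big\{\|B(z,a)\|_1 : a\in\RR^{d'},\ C(z,a)=0\big\}\,,
\]
specified by rational matrices $B$ and $C$. The minimum of the empty set is $+\infty$. We call the entries of $a$ \emph{auxiliary variables}.
\end{defin}

The following operations turn $\ell_1$-programs into $\ell_1$-programs, in polynomial time:
\begin{itemize}
\item composing with a rational linear map;
\item taking a linear combination with positive rational coefficients, using separate auxiliary variables for each term;
\item imposing rational homogeneous linear constraints, or minimizing over some of the arguments.
\end{itemize}
We only ever nest a bounded number of these operations. The basic example is
\begin{equation}\label{eq:linf}
\|y\|_\infty=\min\Big\{\|a\|_1:\sum_{\omega\in\{\pm1\}^J}a_\omega\,\omega=y\Big\}\qquad(y\in\RR^J)\,.
\end{equation}
Here one inequality is the triangle inequality, and the other holds because the cube is the convex hull of its vertices.

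\begin{lemma}\label{lem:max}
There is an absolute integer constant $\kappa$ with the following property. Given $J$ and $d$, one can construct in time $\poly(2^J,d)$ an $\ell_1$-program $F$ on $(\RR^d)^J$ such that
\[
\max_j\|z_j\|\le F(z_1,\dots,z_J)\le\kappa\max_j\|z_j\|\qquad\text{for all }z_1,\dots,z_J\in\RR^d\,.
\]
\end{lemma}

The proof rests on the following encoding, which is constructed in the Appendix.

\begin{lemma}\label{lem:gadget}
There are absolute integer constants $D$, $m_0$ and $\kappa_0$ with the following property. For $m\ge m_0$ and $M=Dm$, one can find in time $2^{O(m^2)}$ a matrix $G\in\{\pm1\}^{2m\times M}$ such that, for every $z\in\RR^m$, the set
\[
Y(z)=\{y\in\RR^M: Gy=(Mz,0)\}
\]
satisfies:
\begin{enumerate}
\item some $y\in Y(z)$ has $\|y\|_\infty\le\kappa_0\|z\|$;
\item every $y\in Y(z)$ has $\|y\|_1\ge M\|z\|/\kappa_0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
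Let $m$ be the least power of $4$ with $m\ge\max\{m_0,\sqrt J\}$. Then $m^2=O(J)$, so the matrix of Lemma~\ref{lem:gadget} can be found in time $2^{O(J)}$. For $z_1,\dots,z_J\in\RR^m$, put
\[
F_0(z_1,\dots,z_J)=\min\Big\{\frac1M\sum_{i=1}^M\max_j|y_j(i)| : y_j\in Y(z_j)\text{ for all }j\Big\}\,.
\]
By~\eqref{eq:linf}, this is an $\ell_1$-program of size $2^{O(J)}$. The quantity being minimized lies between $\max_j\|y_j\|_1/M$ and $\max_j\|y_j\|_\infty$. Lemma~\ref{lem:gadget} therefore gives
\begin{equation}\label{eq:F0}
\kappa_0^{-1}\max_j\|z_j\|\le F_0(z_1,\dots,z_J)\le\kappa_0\max_j\|z_j\|\,.
\end{equation}

To pass to dimension $d$, let $S$ be an $m\times d$ matrix of $8$-wise independent uniform signs, and define
\[
F(z_1,\dots,z_J)=2\kappa_0\,\EE\,F_0\big(Sz_1/\sqrt m,\dots,Sz_J/\sqrt m\big)\,.
\]
Since $\sqrt m$ is an integer, $F$ is an $\ell_1$-program, and it can be built in time $\poly(2^J,d)$.

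Set $\xi_j=\|Sz_j\|/\sqrt m$ and $Q_j=\xi_j^2-\|z_j\|^2$. Then
\[
Q_j=\frac1m\sum_{a=1}^m\sum_{i\ne i'}S_{ai}S_{ai'}z_j(i)z_j(i')\,,
\]
so $\EE Q_j=0$ and $\EE Q_j^2\le2\|z_j\|^4/m$. Each monomial in $Q_j^4$ involves at most eight signs, so $\EE Q_j^4$ is the same as under full independence. Bonami's inequality for multilinear polynomials of degree two~\cite[Section~9.1]{ODo14} gives
\[
\EE Q_j^4\le81\,(\EE Q_j^2)^2\le324\,\|z_j\|^8/m^2\,.
\]

For the lower bound, we have $\EE\xi_j^2=\|z_j\|^2$ and $\EE\xi_j^4\le3\|z_j\|^4$. H\"older's inequality, in the form $(\EE\xi_j^2)^3\le(\EE\xi_j)^2\,\EE\xi_j^4$, yields $\EE\xi_j\ge\|z_j\|/2$. By~\eqref{eq:F0},
\[
F\ge2\,\EE\max_j\xi_j\ge\max_j\|z_j\|\,.
\]

For the upper bound, assume by homogeneity that $\max_j\|z_j\|\le1$. Since $m^2\ge J$,
\[
\EE\max_j\xi_j^2\le1+\Big(\sum_j\EE Q_j^4\Big)^{1/4}\le1+324^{1/4}<9\,.
\]
Hence $\EE\max_j\xi_j\le3$, and~\eqref{eq:F0} gives $F\le6\kappa_0^2$. We take $\kappa=6\kappa_0^2$.
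\end{proof}

\subsection{Detecting localized vectors}\label{sec:sampling}
Fix an integer $b\ge2$ and a power of four $\nu=4^\ell$. For $0\le j\le\ell$ and $1\le a\le b$, let $I_{j,a}$ be disjoint index sets with $|I_{j,a}|=4^j$. Their union $I$ has at most $2b\nu$ elements. Let $(w_i)_{i\in I}$ be pairwise independent uniform elements of $[\nu]=\{1,\dots,\nu\}$. For $h:[\nu]\to[0,\infty)$, define
\[
\Phi(h)=\EE\max_{j,a}\Big(4^{-j}\sum_{i\in I_{j,a}}h(w_i)^2\Big)^{1/2}\,.
\]
The next lemma bounds the total mass of the large values of $h$, however that mass is divided among the scales.

\begin{lemma}\label{lem:sampling}
If $\Phi(h)\le1$, then
\[
\sum_{w:\,h(w)\ge2}h(w)^2\le\frac{16\nu}{b}\,.
\]
\end{lemma}
\begin{proof}
For $i\in I_{j,a}$, consider the event $h(w_i)^2\ge4^{j+1}$. Let $Z$ be the number of these events that occur, and let $\mu=\EE Z$. If $Z>0$, the maximum in the definition of $\Phi$ is at least $2$. Hence $\PP(Z>0)\le1/2$.

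Pairwise independence gives $\EE Z^2\le\mu+\mu^2$, so $\PP(Z>0)\ge\mu/(1+\mu)$ by the Cauchy--Schwarz inequality. Therefore
\begin{equation}\label{eq:mu}
1\ge\mu=\frac b\nu\sum_{w\in[\nu]}\ \sum_{\substack{0\le j\le\ell\\4^{j+1}\le h(w)^2}}4^j\,.
\end{equation}
No $w$ has $h(w)^2\ge4^{\ell+1}$, since the term $j=\ell$ would then contribute $b>1$. Thus, for each $w$ with $h(w)\ge2$, the largest integer $j$ with $4^{j+1}\le h(w)^2$ occurs in the inner sum. It satisfies $4^j>h(w)^2/16$, and the claim follows from~\eqref{eq:mu}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:core}}\label{sec:core}
Let $\phi$ be a label cover instance. A family $x=(x_v)_{v\in U\cup W}$ of vectors in $\RR^\Sigma$ is \emph{consistent} if, for each edge $e=(u,w)$ and each $\beta\in\Sigma$,
\[
x_w(\beta)=\sum_{\alpha:\,\pi_e(\alpha)=\beta}x_u(\alpha)\,.
\]
We write $x_W$ for the concatenation of the vectors $x_w$, $w\in W$.

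\begin{lemma}\label{lem:decode}
Suppose that $\val(\phi)\le\sigma$, that $x$ is consistent, and that $\frac1{|U|}\sum_{u\in U}\|x_u\|_1\le1$. Then
\[
\frac1{|W|}\sum_{w\in W}\|x_w\|^{1/2}\le\sigma^{1/4}\,.
\]
\end{lemma}
\begin{proof}
Label each $w\in W$ by a coordinate of $x_w$ of largest magnitude. Give each $u\in U$ the label $\alpha$ with probability $|x_u(\alpha)|/\|x_u\|_1$, or an arbitrary label if $x_u=0$. Let $q_e$ be the probability that the edge $e=(u,w)$ is satisfied.

Consistency gives $\|x_w\|_\infty\le q_e\|x_u\|_1$ and $\|x_w\|_1\le\|x_u\|_1$. Hence $\|x_w\|^2\le q_e\|x_u\|_1^2$. Now average over a uniformly random edge. Its endpoints are uniform by biregularity, and $\EE q_e\le\sigma$. By the Cauchy--Schwarz and Jensen inequalities,
\[
\EE\|x_w\|^{1/2}\le\EE\big[q_e^{1/4}\|x_u\|_1^{1/2}\big]\le\big(\EE q_e^{1/2}\big)^{1/2}\big(\EE\|x_u\|_1\big)^{1/2}\le\sigma^{1/4}\,.\qedhere
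\]
\end{proof}

We now define the reduction. Put
\[
\ep_0=\frac{\ep}{1+\kappa}\,,\qquad b=\lceil128/\ep_0^2\rceil\,,\qquad\sigma=(\ep_0^2/6)^4\,.
\]
Let $\phi$ be an instance from Proposition~\ref{prop:lc} with this $\sigma$, and let $s=|W|$. Let $\nu=4^\ell$ be the least power of four with $\nu\ge s$, so that $\nu<4s$. Identify $W$ with a subset of $[\nu]$, and set $x_w=0$ for $w\in[\nu]\setminus W$.

Given the samples $(w_i)$ of Section~\ref{sec:sampling}, form the vectors
\[
z_{j,a}=2^{-j}\,(x_{w_i})_{i\in I_{j,a}}\,,
\]
padded with zeros to dimension $d=\nu|\Sigma|$. There are $J=b(\ell+1)$ of them, and they depend linearly on $x$. With $F$ as in Lemma~\ref{lem:max}, define
\[
f(x)=\frac1{|U|}\sum_{u\in U}\|x_u\|_1+\EE\,F\big((z_{j,a})_{j,a}\big)
\]
for consistent $x$, and $f(x)=+\infty$ otherwise. Since $b$ is a constant, $2^J$ is polynomial in $s$. So $f$ is an $\ell_1$-program that can be built in polynomial time.

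\emph{Completeness.} Suppose that $\val(\phi)=1$, and let each $x_v$ be the standard basis vector given by a satisfying labeling. Then $x$ is consistent and $x_W$ is a $0$-$1$ vector with $s$ ones. Every $z_{j,a}$ has norm at most $1$, so $f(x)\le1+\kappa$.

\emph{Soundness.} Suppose that $\val(\phi)\le\sigma$ and $f(x)\le1$, and let $h(w)=\|x_w\|$. Lemma~\ref{lem:max} gives $\Phi(h)\le1$. When $h(w)<2$ we have $h(w)^2\le3h(w)^{1/2}$. Lemmas~\ref{lem:sampling} and~\ref{lem:decode} therefore give
\[
\|x_W\|^2\le\frac{16\nu}{b}+3\sum_{w\in W}h(w)^{1/2}\le s\Big(\frac{64}{b}+3\sigma^{1/4}\Big)\le\ep_0^2\,s\,.
\]
By homogeneity, $\|x_W\|\le\ep_0\sqrt s\,f(x)$ for every $x$.

Finally, write $f(x)=\min\{\|B_0(x,a)\|_1:C_0(x,a)=0\}$, and compute a rational matrix $P$ whose range is $\ker C_0$. For a vector $v$, let $(x,a)=Pv$ and set
\[
Av=x_W\,,\qquad Bv=\frac{B_0Pv}{1+\kappa}\,.
\]
Completeness gives case (Y). Since $f(x)\le(1+\kappa)\|Bv\|_1$, soundness gives case (N). This proves Proposition~\ref{prop:core}.\qed

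\subsection{Proofs of Theorems~\ref{thm:kernel} and~\ref{thm:nsp}}\label{sec:kernels}
Decreasing $\eta$ or $\gamma$ only strengthens the statements. We may therefore assume that $\eta=1/t$ for an integer $t\ge2$, and that $1/\gamma$ is an integer. In each proof we define a subspace $V$ as the range of a rational matrix. We then let $H$ be the orthogonal projection onto $V^\perp$, which is rational and computable in polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Take $(A,B,s)$ from Proposition~\ref{prop:core} with $\ep=\eta^2/2$, and let $R=4st^2$. Let $V$ consist of the vectors $y=(y',y'')$, where $y'=Av$ and $y''$ is made of $R$ copies of $(\eta s/R)Bv$. Then
\[
\|y''\|_1=\eta s\|Bv\|_1\,,\qquad\|y''\|\le\frac{\|y''\|_1}{\sqrt R}=\frac{\eta\|y''\|_1}{2\sqrt s}\,,\qquad\|y''\|_\infty\le\frac{\|y''\|_1}{R}\,.
\]
Case (Y) therefore gives case (b). In case (N), we have
\[
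\|y'\|\le\ep\sqrt s\,\|Bv\|_1=\frac{\eta\|y''\|_1}{2\sqrt s}\,.
\]
Adding the bound on $\|y''\|$ gives case (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nsp}]
Take $(A,B,s)$ with $\ep=\eta^2/8$, and let $n_B$ be the number of rows of $B$. Let $\xi_1,\dots,\xi_a$ list a sample space of $4$-wise independent sign vectors of the same length as $Av$, and put $y'=(\langle\xi_i,Av\rangle/a)_{i\le a}$. The second and fourth moment calculation from the proof of Lemma~\ref{lem:max} gives
\[
\tfrac12\|Av\|\le\|y'\|_1\le\|Av\|\,.
\]
Set $\theta=\eta\lceil\sqrt s\,\rceil/4$ and $R=(2t(a+n_B))^{1/\gamma}$. Let $y''$ consist of $R$ copies of $(\theta/R)Bv$, and let $V$ be the space of all $y=(y',y'')$. The ambient dimension $p$ satisfies $R\le p\le R(a+n_B)$. Consequently $a\le p^\gamma$ and $p^{1-\gamma}\le\eta R/2$.

In case (Y), some $y\in V$ has $\|y'\|_1\ge\sqrt s/2$ and $\|y''\|_1\le\theta\le\eta\sqrt s/2$. Hence $\alpha_{p^\gamma}(H)\ge1/(1+\eta)\ge1-\eta$.

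In case (N), every $y\in V$ has
\[
\|y'\|_1\le\frac{\ep\sqrt s}{\theta}\|y''\|_1\le\frac\eta2\|y''\|_1\,.
\]
Moreover, any $\eta R/2$ entries of $y''$ have total magnitude at most $\frac\eta2\|y''\|_1$, because $\|y''\|_\infty\le\|y''\|_1/R$. Hence $\alpha_{p^{1-\gamma}}(H)\le\eta$.
\end{proof}

\subsection{Definition of $X$}\label{sec:X}
We now prove Theorem~\ref{thm:main}, apart from the condition on the shape. We may assume that $\lambda$ is an integer. Let $t=\lceil8\lambda/\delta\rceil$ and $\eta=1/t$. Let $(H,s)$ be the instance built above for Theorem~\ref{thm:kernel}, with $H\in\RR^{N\times N}$. Put
\[
L=3Nt^2\,,\qquad K=3Nt\,,\qquad k=2\lambda Ls\,.
\]
Note that $K^2=3NL$ and $K/L=\eta$. Also $k\le NL$, since $N\ge4st^2$.

We index columns by $[N]\times[L]$. For $u\in\RR^{N\times L}$, let $\bar u\in\RR^N$ be the vector of averages $\bar u_i=\frac1L\sum_au_{ia}$, and define
\[
X_0u=\big((u_{ia}-\bar u_i)_{i,a}\,,\ KH\bar u\big)\,.
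\]
Then
\begin{equation}\label{eq:X0}
\|X_0u\|^2=\|u\|^2-L\|\bar u\|^2+K^2\|H\bar u\|^2\,.
\end{equation}

\begin{prop}\label{prop:X0}
In case (a) of Theorem~\ref{thm:kernel}, every $u$ satisfies
\[
\|X_0u\|^2\ge\|u\|^2-\frac{2\eta^2}{Ls}\|u\|_1^2\,.
\]
In case (b), some nonzero $2Ls$-sparse $u$ satisfies $\|X_0u\|^2\le\eta\|u\|^2$.
\end{prop}
\begin{proof}
In case (a), let $y=\bar u-H\bar u\in\ker H$. Since $\|y\|_1\le\|u\|_1/L+\sqrt N\|H\bar u\|$,
\[
\|\bar u\|^2=\|y\|^2+\|H\bar u\|^2\le\frac{\eta^2}{s}\|y\|_1^2+\|H\bar u\|^2\le\frac{2\eta^2}{L^2s}\|u\|_1^2+3N\|H\bar u\|^2\,.
\]
Substituting this in~\eqref{eq:X0} and using $K^2=3NL$ proves the first claim.

In case (b), let $y=y'+y''$ be the given kernel vector, and put $c_i=\lceil L|y_i|\rceil\le L$. Set $u_{ia}=Ly_i/c_i$ for $1\le a\le c_i$, and $u_{ia}=0$ otherwise. Then $\bar u=y$ and $\|u\|_\infty\le1$. The number of nonzero entries of $u$ is at most $L\|y\|_1+N\le2Ls$. Moreover,
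\[
Ls\le L\|y\|^2\le\|u\|^2\le\|u\|_1=L\|y\|_1\le(1+\eta)Ls\,.
\]
Since $H\bar u=0$, equation~\eqref{eq:X0} gives $\|X_0u\|^2\le\eta Ls\le\eta\|u\|^2$.
\end{proof}

It remains to normalize the columns. By~\eqref{eq:X0}, the squared column norms of $X_0$ lie in $[1-1/L,1+\eta^2]$. Those of $(1-\eta)X_0$ therefore have the form $1-d_j$, with $d_j$ rational and $0\le d_j\le3\eta$.

Each $d_j$ can be written in polynomial time as a sum of squares of rationals. Indeed, write $d_j=a/q^2$ with $a$ and $q$ integers, and expand $a$ in binary. Every power of $2$ is either a square or a sum of two equal squares. For each term $\rho^2$ in the resulting sum, append to $(1-\eta)X_0$ a row with $\rho$ in column $j$ and zeros elsewhere. The resulting matrix $X$ is rational, has unit-norm columns, and satisfies
\[
(1-\eta)^2\|X_0u\|^2\le\|Xu\|^2\le\|X_0u\|^2+3\eta\|u\|^2\,.
\]

In case (a), Proposition~\ref{prop:X0} gives
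\[
\|Xu\|^2\ge(1-2\eta)\|u\|^2-\frac{4\lambda\eta^2}{k}\|u\|_1^2\,,
\]
which implies~\eqref{eq:re} because $\eta\le\delta/(8\lambda)$. In case (b), it gives a nonzero $(k/\lambda)$-sparse $u$ with $\|Xu\|^2\le4\eta\|u\|^2<\delta\|u\|^2$. Thus $X\notin\lrip(k/\lambda,1-\delta)$.

\subsection{Extension to wide matrices}\label{sec:shape}
As in~\cite{KoiZou14,Wee18}, we add a diagonal block that is known to be good. Let $r=\lceil3c\rceil$, and let $q$ be the least power of $4$ that exceeds both $2rk/\delta$ and the number of rows of $X$.

DeVore's matrix $Z$~\cite{Dev07} has a row for each point of $\FF_q^2$ and a column for each polynomial over $\FF_q$ of degree at most $r$. Its entry is $q^{-1/2}$ if the point lies on the graph of the polynomial, and $0$ otherwise. The columns have unit norm and pairwise inner products in $[0,r/q]$, so
\[
\|Zu\|^2\ge\|u\|^2-\frac rq\|u\|_1^2\ge\|u\|^2-\frac{\delta}{2k}\|u\|_1^2\,.
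\]
The block diagonal matrix with blocks $X$ and $Z$ therefore satisfies~\eqref{eq:re} whenever $X$ does. It also inherits every sparse vector that $X$ almost annihilates. It has at most $q^3$ rows and at least $q^{r+1}\ge(q^3)^c$ columns. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Extension to growing gaps}\label{sec:growing}
\begin{prop}
Let $\gamma\in(0,1)$ and $g(p)=2^{(\log_2p)^{1-\gamma}}$. Unless \np\ has deterministic quasi-polynomial time algorithms, no polynomial time algorithm solves Problem~\ref{prob:gap} with $\lambda=1/\delta=g(p)$, and none approximates $\Delta(H)$ within a factor $g(p)$.
\end{prop}
\begin{proof}
Suppose that $\|Av\|\le\rho\|Bv\|_1$ and $\|A'v'\|\le\rho'\|B'v'\|_1$ for all $v$ and $v'$. Let $Y$ be a matrix of the appropriate size, and let $\|\cdot\|_F$ denote the Frobenius norm. We apply the second bound to the rows of $AY$, then Minkowski's inequality, and then the first bound to the columns of $YB'^{\top}$:
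\begin{align*}
\|AYA'^{\top}\|_F&\le\rho'\Big(\sum_i\Big(\sum_j|(AYB'^{\top})_{ij}|\Big)^2\Big)^{1/2}\\
&\le\rho'\sum_j\Big(\sum_i(AYB'^{\top})_{ij}^2\Big)^{1/2}\le\rho\rho'\sum_{i,j}|(BYB'^{\top})_{ij}|\,.
\end{align*}
So if $(A,B,s)$ is in case (N) with parameter $\ep$, then $(A^{\otimes j},B^{\otimes j},s^j)$ is in case (N) with parameter $\ep^j$. Case (Y) is preserved as well, by taking $v^{\otimes j}$.

Start from $\ep=1/2$ and an instance of size $n_0$. Put $\tau=\lceil(\log_2n_0)^{1/\gamma}\rceil$ and $j=4\tau+7$. Then $2^{-j}=\eta^2/2$ for $\eta=2^{-2\tau-3}$, which is the value required in Section~\ref{sec:X} when $\lambda=1/\delta=2^\tau$. The constructions of $H$ and $X$ take time polynomial in the size of their input and in $1/\eta$. The total time is therefore $n_0^{O(\tau)}$, which is quasi-polynomial.

Both matrices have $\log_2p=O(\tau^{1+\gamma})$, so $g(p)\le2^\tau$ for large $n_0$. The matrix $X$ is then a valid instance of the stated problem. The two cases of $\Delta(H)$ differ by a factor of at least $1/(2\eta)>g(p)^2$.
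\end{proof}

\section{Conclusion}
No constant amount of slack makes the lower restricted isometry property certifiable in polynomial time, unless $\textsc{p}=\np$. The same holds for the restricted eigenvalue condition and for the kernel conditions that characterize basis pursuit. The main tool, Lemma~\ref{lem:max}, says that a maximum of logarithmically many Euclidean norms is, up to an absolute constant, a quotient of a subspace of $\ell_1$ of polynomial dimension. It may be useful in other reductions where localized solutions must be ruled out.

The main question we leave open is whether Theorem~\ref{thm:main} holds with $X\in\rip(k,\delta)$ in the first case. Our reduction enforces its linear constraints by a penalty that is large on some sparse vectors, and this is exactly what the upper inequality forbids. It would also be interesting to know whether Problems~\ref{prob:gap} and~\ref{prob:distortion} remain \np-hard when the gap is a fixed power of the dimension.

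\appendix
\section{Proof of Lemma~\ref{lem:gadget}}
We use the following standard fact~\cite{BarDav08},~\cite[Theorem~9.2]{FouRau13}. There is an absolute constant $C$ such that, if $S$ is an $a\times b$ matrix of independent uniform signs, $1\le r\le b$, and $a\ge Cr\ln(eb/r)$, then $S/\sqrt a\in\rip(r,1/2)$ with probability at least $9/10$.

Let $D=\max\{12,\lceil2C\rceil\}$, and choose a rational $c_0\in(0,1)$ with $Cc_0\ln(eD/c_0)\le1$. Let $m_0=\lceil2/c_0\rceil$. For $m\ge m_0$, put $r=\lfloor c_0m\rfloor$, so that $r\ge1$ and $M/r\le2D/c_0$.

Write $G_1$ and $G_2$ for the top and bottom halves of a $2m\times M$ sign matrix $G$. By the fact above, a random $G$ satisfies
\begin{gather}
\tfrac12M\|v\|^2\le\|G^\top v\|^2\le\tfrac32M\|v\|^2\qquad\text{for all }v\in\RR^{2m}\,,\label{eq:rows}\\
G_1/\sqrt m\,,\ G_2/\sqrt m\in\rip(r,1/2)\label{eq:cols}
\end{gather}
with probability at least $7/10$. These conditions amount to $2^{O(m)}$ tests of positive semidefiniteness for rational matrices. Trying all sign matrices therefore finds such a $G$ in time $2^{O(m^2)}$. We show that it has both properties for any integer $\kappa_0\ge4\sqrt{2D/c_0}$.

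\emph{Property (1).} Let $v\in\RR^{2m}$ and $g=G^\top v$, and let $T$ index the $r$ entries of $g$ of largest magnitude. By~\eqref{eq:cols}, the columns of $G$ indexed by $T$ form a matrix of squared operator norm at most $3m\le M/4$. Hence $\|g_T\|^2\le\frac M4\|v\|^2$. Together with~\eqref{eq:rows}, this gives
\[
\frac M4\|v\|^2\le\|g_{T^c}\|^2\le\|g_{T^c}\|_\infty\|g\|_1\le\frac{\|g\|_1^2}{r}\,.
\]
So $\|G^\top v\|_1\ge\frac12\sqrt{rM}\,\|v\|$ for all $v$. The matrix $G$ has full row rank, and linear programming duality yields
\[
\min_{y\in Y(z)}\|y\|_\infty=\max_{v\ne0}\frac{\langle(Mz,0),v\rangle}{\|G^\top v\|_1}\le2\sqrt{M/r}\,\|z\|\le\kappa_0\|z\|\,.
\]

\emph{Property (2).} Let $y\in Y(z)$, so that $G_2y=0$. Sort the coordinates of $y$ by decreasing magnitude, and cut them into consecutive blocks $T_0,T_1,\dots$ of size $r$, the last possibly smaller. For $i\ge1$ we have $\|y_{T_i}\|\le\|y_{T_{i-1}}\|_1/\sqrt r$, and hence $\sum_{i\ge1}\|y_{T_i}\|\le\|y\|_1/\sqrt r$. By~\eqref{eq:cols},
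\[
\sqrt{m/2}\,\|y_{T_0}\|\le\|G_2y_{T_0}\|\le\sum_{i\ge1}\|G_2y_{T_i}\|\le\sqrt{3m/2}\,\frac{\|y\|_1}{\sqrt r}\,.
\]
It follows that $\|y\|\le(1+\sqrt3)\|y\|_1/\sqrt r$. Finally,~\eqref{eq:rows} gives
\[
M\|z\|=\|Gy\|\le\sqrt{3M/2}\,\|y\|\le4\sqrt{M/r}\,\|y\|_1\le\kappa_0\|y\|_1\,,
\]
as required.\qed

\end{document}
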